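# Carleson's ε-coefficients control flatness at a single scale: $C^{1,\alpha}$ regularity without Ahlfors regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tolsa and Wang proved that, for $0<\alpha<1$, a bounded open set in $\mathbb R^{n+1}$ with Ahlfors regular boundary is $C^{1,\alpha}$ if and only if its Carleson coefficients satisfy $\varepsilon_n(x,r)\le Cr^\alpha$. We remove the Ahlfors regularity hypothesis, which answers a question of Casey, Engelstein and Toro. Our result is local, holds for any two disjoint Borel sets, and includes the endpoint $\alpha=1$. It follows from a linear, single-scale bound for the two-sided flatness of the boundary in terms of the $\varepsilon$-coefficients. For $n\ge2$ we prove such a bound using spheres of only one radius. The one-radius bound is false for $n=1$.

## 1. Introduction

Let $n\ge1$ and $d=n+1$. Write $z=(z',z_d)\in\mathbb R^d$, and let $\sigma$ be surface measure on $\mathbb S^n$. Throughout, $\Omega^+,\Omega^-\subset\mathbb R^d$ are arbitrary disjoint Borel sets, and
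$$u=\mathbf 1_{\Omega^+}-\mathbf 1_{\Omega^-},\qquad \Gamma=\partial\Omega^+\cup\partial\Omega^- .$$
The function $u$ is constant on every connected set that misses $\Gamma$. For an open set $\Omega$ we take $\Omega^+=\Omega$ and $\Omega^-=\mathbb R^d\setminus\overline\Omega$, so that $\Gamma=\partial\Omega$.

The coefficient $\varepsilon=\varepsilon_n$ of Fleschler, Tolsa and Villa [FTV2] is
$$\varepsilon(x,r)=\min_{\nu\in\mathbb S^n}\varepsilon(x,r;\nu),\qquad \varepsilon(x,r;\nu)=\sigma\{\omega: u(x+r\omega)\ne\operatorname{sgn}(\nu\cdot\omega)\}.$$
We also use its average
$$\bar\varepsilon(x,r)=r^{-d}\int_0^r\varepsilon(x,t)\,t^n\,dt .$$
The optimal direction $\nu$ may change arbitrarily from one sphere to another.

Define the *two-sided flatness* $\beta(x,r)\in[0,1]$ as the least $h\ge0$ for which there is $\nu\in\mathbb S^n$ with
$$u(z)=\operatorname{sgn}(\nu\cdot(z-x))\quad\text{for every }z\in B(x,r)\text{ with }|\nu\cdot(z-x)|>hr .$$
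Thus $\Gamma\cap B(x,r)$ lies in a slab, with $\Omega^+$ on one side and $\Omega^-$ on the other. Clearly $r\beta(x,r)$ is nondecreasing in $r$, and
$$\varepsilon(x,r)\le C\beta(x,2r),\qquad \bar\varepsilon(x,r)\le C\beta(x,r).\tag{1.1}$$

### Previous results

Jaye, Tolsa and Villa [JTV] proved Carleson's $\varepsilon^2$-conjecture. Higher-dimensional and quantitative versions appear in [FTV2] and [CTV]. The best results I know on higher regularity are the following.

* Casey [Ca] showed that, for planar Jordan domains, power decay of Carleson's original, larger coefficient implies $C^{1,\gamma}$ regularity for some $\gamma>0$.
* Tolsa and Wang [TW] proved the characterization quoted in the abstract. It requires an Ahlfors regular boundary and $\alpha<1$, although their planar argument also covers $\alpha=1$.
* Casey, Engelstein and Toro [CET] obtained $C^{1,\gamma}$ regularity for arbitrary disjoint open sets from power decay of a spectral coefficient. By [FTV1], that hypothesis implies power decay of $\varepsilon$. They leave open whether decay of $\varepsilon$ alone suffices [CET, §1.1].

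### New results

Let $\mathcal C(r)=\{|z'|<r,\ |z_d|<r\}$.

**Theorem 1.** *Let $n\ge1$, $0<\alpha\le1$, $x\in\Gamma$ and $M,R>0$. Assume one of the following.*

(a) *$\bar\varepsilon(y,r)\le Mr^\alpha$ for all $y\in\Gamma\cap B(x,R)$ and $0<r\le R$. This holds if $\varepsilon$ satisfies the same bound.*

(b) *$n\ge2$, and $\varepsilon(y,r)\le Mr^\alpha$ for all $y\in\Gamma\cap B(x,R)$ and $r=2^{-j}R$, $j\ge0$.*

*Put $r_0=c(n,\alpha)\min(R,M^{-1/\alpha})$. In suitable orthonormal coordinates centered at $x$, the set $\Gamma\cap\mathcal C(r_0)$ is the graph of a function $f$ on $\{|z'|<r_0\}$ with*
$$|\nabla f|\le1,\qquad [\nabla f]_{C^{0,\alpha}}\le C(n,\alpha)M.$$
*The part of $\mathcal C(r_0)$ above the graph lies in $\Omega^+$, and the part below lies in $\Omega^-$.*

*In particular, for $0<\alpha\le1$, an arbitrary bounded open set $\Omega$ is $C^{1,\alpha}$ if and only if $\varepsilon(y,r)\le Cr^\alpha$ for all $y\in\partial\Omega$ and $r>0$. For $n\ge2$ it suffices to check dyadic radii.*

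Theorem 1 follows from two inequalities that require no hypothesis on the sets.

**Theorem 2 (one scale).** *For $n\ge1$ there are constants $A,C\ge1$, depending only on $n$, such that for all $x\in\Gamma$ and $r>0$,*
$$\beta(x,r)\le C\sup_{y\in\Gamma\cap B(x,Ar)}\bar\varepsilon(y,Ar).$$

**Theorem 3 (one radius).** *For $n\ge2$ there are constants $A,C\ge1$, depending only on $n$, such that for all $x\in\Gamma$ and $r>0$,*
$$\beta(x,r/2)\le C\sup_{y\in\Gamma\cap B(x,Ar)}\varepsilon(y,r).$$

By (1.1), the linear dependence in both theorems is optimal. The constants come from compactness arguments and are not explicit.

Theorem 3 fails for $n=1$. Let $\Omega$ be the region above the graph of $\frac1{10}\sin(2\pi t)$. The graph has slope less than $1$ and period $1$, so every unit circle centered on it meets it in exactly two antipodal points. Hence $\varepsilon(y,1)=0$ on $\Gamma$, although $\beta(y,1/2)>0$.

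The inequalities also apply to rates other than powers.

**Corollary 4.** *Let $n\ge1$.*

1. *As $r\to0$, $\sup_{y\in\Gamma}\varepsilon(y,r)\to0$ if and only if $\sup_{y\in\Gamma}\beta(y,r)\to0$ (two-sided vanishing Reifenberg flatness).*
2. *Suppose $\varepsilon(y,r)\le\kappa(r)$ on $\Gamma$, where $\kappa$ is nondecreasing and $\int_0^1\kappa(t)\,dt/t<\infty$. Then $\Gamma$ is a $C^1$ hypersurface, and its normal has local modulus of continuity $C\int_0^{Cr}\kappa(t)\,dt/t$.*
3. *If moreover $\kappa(r)=o(r)$, then $\Gamma$ is locally a hyperplane. Thus Theorem 1 covers every nontrivial exponent.*

Several ingredients are borrowed. Compactness and convolution with a smooth radial kernel were used for these coefficients in [JTV, FTV2], and central symmetry was used in [FTV2]. The comparison of two planes along the intersection of two spheres appears in [CET]. The $L^2$ energy estimates of Section 3 are in the spirit of work on unions of spheres [Mi, Ob]. Lemma 8 is a version of [DKT, Proposition 9.1]. All the statements we need are proved below.

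## 2. Proof of Theorem 2

Suppose the theorem fails with $A=k$ and $C=k^{d+1}$ for every $k$. After translating and dilating, we obtain pairs $\Omega_k^\pm$ with $0\in\Gamma_k$ and
$$\beta_k(0,1)>k\delta_k,\qquad \delta_k:=\sup_{y\in\Gamma_k\cap B(0,k)}\int_0^k\varepsilon_k(y,t)\,t^n\,dt .\tag{2.1}$$
In particular $\delta_k\to0$.

The function $\operatorname{sgn}(\nu\cdot\omega)$ is odd, and a rotation $O$ changes it by at most $C\|O-I\|$ in $L^1(\sigma)$. Integrating over spheres, we get for $y\in\Gamma_k\cap B(0,k)$ and $\rho\le k$
$$\int_{B(0,\rho)}|u_k(y+z)+u_k(y-z)|\,dz\le4\delta_k,\tag{2.2}$$
$$\int_{B(0,\rho)}|u_k(y+Oz)-u_k(y+z)|\,dz\le4\delta_k+C\rho^d\|O-I\|.\tag{2.3}$$

**Step 1: strong compactness.** Some $t\in[1,2]$ satisfies $\varepsilon_k(0,t)\le\delta_k$. For large $k$ the connected set $\partial B(0,t)$ meets both $\Omega_k^\pm$, so it contains a point $p=p_k\in\Gamma_k$.

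Rotating by $O^{-1}$ about $0$ and then by $O$ about $p$ gives the translation by $p-Op$. Two applications of (2.3) therefore give, for fixed $\rho$ and large $k$,
$$\|u_k(\cdot\pm(p-Op))-u_k\|_{L^1(B(0,\rho))}\le8\delta_k+C_\rho\|O-I\|.$$

Every small vector $v$ is a sum of three vectors $\pm(p-Op)$ with $\|O-I\|\le C|v|^{1/2}$. To see this, first choose $O_1$ with $\|O_1-I\|\le C|v|$ such that $v-(p-O_1p)=sp$, where $|s|\le C|v|$. Next, a rotation $O_2$ by angle $\theta$ in a two-dimensional subspace containing $p$ satisfies
$$(p-O_2p)+(p-O_2^{-1}p)=2(1-\cos\theta)p,$$
and we choose $\theta$ with $2(1-\cos\theta)=|s|$. Hence
$$\|u_k(\cdot+v)-u_k\|_{L^1(B(0,\rho))}\le C\delta_k+C_\rho|v|^{1/2}.$$

By the Kolmogorov–Riesz theorem, a subsequence converges in $L^1_{\rm loc}$ to a function $u_\infty$. By (2.1), for almost every $t>0$ there is $\nu_t$ with
$$u_\infty(t\omega)=\operatorname{sgn}(\nu_t\cdot\omega)\quad\text{for }\sigma\text{-a.e. }\omega.\tag{2.4}$$
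In particular, $u_\infty$ is odd and $|u_\infty|=1$ almost everywhere.

**Step 2: the limit is a half-space.** Let
$$Z=\{y:u_\infty(y+z)=-u_\infty(y-z)\text{ for a.e. }z\}.$$
Since $u_\infty$ is odd, $y\in Z$ exactly when $2y$ is a period of $u_\infty$. So $Z$ is a closed subgroup of $\mathbb R^d$, and hence $Z=V\oplus\Lambda$ with $V$ a subspace and $\Lambda\subset V^\perp$ discrete.

By (2.2), $Z$ contains every subsequential limit of points $y_k\in\Gamma_k$. Each point outside $Z$ therefore has a neighborhood that misses $\Gamma_k$ for large $k$. Consequently $u_\infty$ is a.e. constant on each component of $\mathbb R^d\setminus Z$.

If $\dim V\le d-2$, then $\mathbb R^d\setminus Z$ is connected and $u_\infty$ is constant. If $\dim V=d$, then $u_\infty$ is again constant. Both cases contradict (2.4), so $V$ is a hyperplane.

After a rotation, $u_\infty$ depends only on $z_d$ and equals $\operatorname{sgn}z_d$ for small $|z_d|$. This forces $\nu_t=e_d$ in (2.4). Thus $u_\infty=\operatorname{sgn}z_d$ almost everywhere.

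**Step 3: the linear bound.** Fix a radial $\phi\in C_c^\infty(B(0,1))$ with $\phi\ge0$ and $\phi(0)>0$, and put $g_k=u_k*\phi$. The derivatives of $g_k$ of each order are bounded uniformly in $k$. Both $\phi$ and $\nabla^2\phi$ are even, so (2.2) gives
$$|g_k|+|\nabla^2g_k|\le C\delta_k\quad\text{on }\Gamma_k\cap B(0,k).\tag{2.5}$$

By Step 2, $g_k\to G(z_d)$ in $C^1_{\rm loc}$, where $G$ is odd and nondecreasing and $G'(0)>0$. Fix $a\in(0,1)$ and $c_0>0$ with $G'\ge2c_0$ on $[-a,a]$. On $X=\{|z'|\le1,\ |z_d|\le2\}$ we have, for large $k$,
$$\partial_dg_k\ge c_0\ \text{ if }|z_d|\le a,\qquad \pm g_k\ge c_0a\ \text{ if }\pm z_d\ge a .$$
So $\{g_k=0\}\cap X$ is the graph of a smooth function $f_k$ with $|f_k|<a$ and $|\nabla f_k|\le C$. By (2.5), $\Gamma_k\cap X\subset\{|z_d|<a\}$ and
$$|z_d-f_k(z')|\le C\delta_k\quad\text{for }z\in\Gamma_k\cap X.\tag{2.6}$$

On $X\cap\{\pm z_d\ge a\}$ the function $u_k$ is constant, and by Step 2 it equals $\pm1$. Every vertical segment crossing $X$ therefore meets $\Gamma_k$. From (2.5), (2.6) and the bound on $\nabla^3g_k$, we obtain $|\nabla^2g_k|\le C\delta_k$ on the whole graph of $f_k$. Implicit differentiation gives
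$$\partial_{ij}f_k=-\frac{\nabla^2g_k\,[\,e_i+\partial_if_k\,e_d,\ e_j+\partial_jf_k\,e_d\,]}{\partial_dg_k}=O(\delta_k).$$
Also $|f_k(0)|\le C\delta_k$, because $0\in\Gamma_k$. Hence
$$\Gamma_k\cap X\subset\{|z_d-\nabla f_k(0)\cdot z'|\le C\delta_k\}.$$

A point of $X$ above this slab is joined to the top of $X$ by a vertical segment missing $\Gamma_k$, so it lies in $\Omega_k^+$. Similarly, points below the slab lie in $\Omega_k^-$. Thus $\beta_k(0,1)\le C\delta_k$, contradicting (2.1). ∎

## 3. Proof of Theorem 3

In this section $n\ge2$. We argue by contradiction, stretching the vertical direction to make the failure of the inequality visible in the limit.

A single sphere has zero volume, so the hypothesis must be averaged over many centers. Lemma 5 produces measures of dimension greater than $1$ on the boundary. Lemma 7 shows that spheres centered on such measures assign compatible signs to their common points. An elementary geometric argument then finishes the proof.

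### 3.1. Rescaling

Suppose the theorem fails. Then there are pairs $\Omega_k^\pm$ with $0\in\Gamma_k$, and numbers $\delta_k>0$, such that
$$\varepsilon_k(y,1)<\delta_k\ \text{ on }\Gamma_k\cap B(0,k),\qquad \beta_k(0,1/2)>k\delta_k .$$

Call $(y,\nu)\in\Gamma_k\times\mathbb S^n$ *good* if $\varepsilon_k(y,1;\nu)<\delta_k$. Every $y\in\Gamma_k\cap B(0,k)$ belongs to a good pair. The normal can be chosen as a Borel function of $y$, by taking the first suitable term of a fixed dense sequence in $\mathbb S^n$.

Rotate so that $(0,e_d)$ is good, and set
$$Q=\{|z'|<2,\ |z_d|<\tfrac12\},\qquad h_k=\sup\{|y_d|+|\nu'|:(y,\nu)\text{ good},\ y\in Q\}.$$
For large $k$ we have $\beta_k(0,1/2)\le4h_k$. This is trivial if $h_k\ge\frac14$. Otherwise the convex sets $Q\cap\{\pm z_d>h_k\}$ miss $\Gamma_k$ and contain the bands $\{\omega\in\mathbb S^n:\frac14<\pm\omega_d<\frac12\}$. Since $(0,e_d)$ is good, $u_k=\pm1$ on these sets, and the bound follows.

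Thus $h_k>0$ and $\delta_k/h_k\to0$. After passing to a subsequence, one of two cases holds.

* **Case I:** $\inf h_k>0$. Put $\eta_k=1$, $\Pi z=z$, $Q_k=B(0,k)$ and $W=\mathbb R^d$.
* **Case II:** $h_k\to0$. Put $\eta_k=h_k$, $\Pi z=(z',0)$, $Q_k=Q$ and $W=\{|z'|<2\}$.

We shall prove that $h_k=o(\eta_k)$, which is false in both cases.

Let $D_kz=(z',\eta_kz_d)$. Then $D_k\to\Pi$, and each compact subset of $W$ lies in $D_k^{-1}Q_k$ for large $k$. Define
$$\Sigma_k=\Big\{\Big(D_k^{-1}y,\frac{D_k\nu}{|D_k\nu|}\Big):(y,\nu)\text{ good},\ y\in Q_k\Big\}.$$
All the normals $\nu$ occurring here satisfy $|\nu'|\le\eta_k$. In Case II, for large $k$, every $(a,L)\in\Sigma_k$ satisfies $|a'|<2$, $|a_d|\le1$ and $|L_d|\ge\frac12$.

Put $\sigma_k=\eta_k^{-1}(D_k^{-1})_\#\sigma$. Explicitly,
$$\int\psi\,d\sigma_k=\int_{|t|<1/\eta_k}\int_{\mathbb S^{n-1}}\psi\Big(\sqrt{1-\eta_k^2t^2}\,\theta,\,t\Big)(1-\eta_k^2t^2)^{\frac{n-2}2}\,d\theta\,dt .$$
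So $\sigma_k$ converges vaguely to the surface measure $\sigma_\infty$ of $\{|\Pi z|=1\}$. This set is a sphere in Case I and a cylinder in Case II. For $(a,L)\in\Sigma_k$,
$$\sigma_k\{z:u_k(D_k(a+z))\ne\operatorname{sgn}(L\cdot z)\}<\delta_k/\eta_k\longrightarrow0.\tag{3.1}$$

### 3.2. Limit points of positive capacity

We use the metric and energies
$$\Delta_k(a,b)=|D_k^2(a-b)|,\qquad I_k^s(\mu)=\iint\Delta_k(a,b)^{-s}\,d\mu(a)\,d\mu(b),$$
for $s\in\{0,\frac34,\frac32\}$. The integrand is $1$ when $s=0$. The energy of a measure on $\mathbb R^d\times\mathbb S^n$ means the energy of its first marginal.

Fix a countable base of open sets $U$ for $\mathbb R^d\times\mathbb S^n$. Let $J_k^s(U)$ be the infimum of $I_k^s$ over probability measures concentrated on $\Sigma_k\cap U$, with $\inf\varnothing=\infty$. By a diagonal argument, we may assume that all the sequences $J_k^s(U)$ converge in $[0,\infty]$. Define
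$$T_s=\{(x,N):\lim_kJ_k^s(U)<\infty\text{ for every basic }U\ni(x,N)\}.$$

These sets are closed, and $T_{3/2}\subset T_{3/4}\subset T_0$. The set $T_0$ consists of all subsequential limits of points of $\Sigma_k$. By restricting measures to basic neighborhoods and normalizing, we also have:

> $(*)$ If the measures $\mu_k$ are concentrated on $\Sigma_k$ and $I_k^s(\mu_k)$ is bounded, then the support of any subsequential weak limit lies in $T_s$.

**Lemma 5 (gain of dimension).** *Let $s\in\{0,\frac34\}$ and $(x,N)\in T_s$. Suppose $y\in W$, $N\cdot(y-x)=0$ and $|\Pi(y-x)|=1$. Then $(y,\tilde N)\in T_{s+3/4}$ for some $\tilde N$.*

*Proof.* Fix $0<\tau<\frac1{10}$ with $\bar B(y,6\tau)\subset W$. Since $T_{s+3/4}$ is closed and $\tau$ is arbitrarily small, it suffices to find a point of $T_{s+3/4}$ in $\bar B(y,6\tau)\times\mathbb S^n$. Constants may depend on $\tau$. We take $k$ large and write $D,\eta,\Delta$ without the index.

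*Construction.* Let $(a,L)\in\Sigma_k$ correspond to the good pair $(Da,\nu)$. For $\theta\perp\nu$ we have $|\theta_d|\le|\nu'||\theta|$. Therefore
$$|\theta_d|\le\eta|\theta|,\qquad |D^{-1}\theta|\le2|\theta|,\qquad \eta|D^{-1}\nu|\le1.\tag{3.2}$$

Let $\xi$ be the orthogonal projection of $y-x$ onto $L^\perp$, and put $\theta_0=D\xi/|D\xi|\in\mathbb S^n\cap\nu^\perp$. Choose a neighborhood $U$ of $(x,N)$, of diameter at most $1$, so small that $\theta_0$ is defined and
$$|a+D^{-1}\theta_0-y|\le\tau$$
for all $(a,L)\in\Sigma_k\cap U$ and large $k$.

For $\theta\in\mathbb S^n\cap\nu^\perp$ with $|\theta-\theta_0|<\tau$, and for $t\in[\tau,2\tau]$, consider the chord with endpoints
$$Da+\sqrt{1-\eta^2t^2}\,\theta\pm\eta t\nu .$$
In these coordinates, surface measure on the sphere is comparable to $\eta\,d\theta\,dt$. Outside a parameter set of measure $O(\delta_k/\eta)=o(1)$, the endpoints therefore lie in $\Omega_k^\pm$ respectively, and the chord meets $\Gamma_k$.

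Whenever the chord meets $\Gamma_k$, define $p(\theta,t)$ so that $Dp(\theta,t)$ is the intersection point nearest to the $+$ endpoint. This is a Borel function of $(a,L,\theta,t)$, because $\Gamma_k$ is closed. By (3.2), $|p-y|\le6\tau$.

Let $m_a$ be the image of $d\theta\,dt$ under $p$; we suppress its dependence on $L$. Its mass lies between two positive constants.

*A bound on balls.* For $q\in\mathbb R^d$ and $0<\rho\le1$, we claim that
$$m_a\{p:\Delta(p,q)\le\rho\}\le C\frac{\rho^n}{\rho+\eta^2}.\tag{3.3}$$
The orthogonal projection of a vector $w$ onto $\nu^\perp$ has length at most $|w'|+|\nu'||w_d|\le2|Dw|$. The projection of $D(p-a)$ is $\sqrt{1-\eta^2t^2}\,\theta$. So the condition $\Delta(p,q)\le\rho$ confines this vector to a ball of radius $2\rho$.

It follows that $\theta$ lies in a set of diameter $C\rho$. Since $|\partial_t\sqrt{1-\eta^2t^2}|\ge\tau\eta^2$, the parameter $t$ lies in an interval of length $C\min(1,\rho/\eta^2)$. This proves (3.3).

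*A bound on pairs.* For two elements of $\Sigma_k\cap U$ with base points $a,b$, and for $0<\rho\le1$, we claim that
$$(m_a\otimes m_b)\{\Delta(p,q)\le\rho\}\le C\frac{\rho^2}{\rho+\Delta(a,b)}.\tag{3.4}$$
In Case I this follows from (3.3), since $\eta=1$, $n\ge2$ and $\Delta(a,b)\le1$.

In Case II, put $\vartheta=\theta'/|\theta'|\in\mathbb S^{n-1}$. By (3.2) and $|\nu'|\le\eta$, the map $\theta\mapsto\vartheta$ is uniformly bi-Lipschitz, and
$$p'=a'+\vartheta+O(\eta^2).$$
Likewise $|q'-b'|=1+O(\eta^2)$ on the support of $m_b$. Put $w=a'-b'$, so that $|w|\le1$. If $\Delta(p,q)\le\rho$ for some such $q$, then
$$\big|2w\cdot\vartheta+|w|^2\big|=\big||w+\vartheta|^2-1\big|\le C(\rho+\eta^2).$$

For $w\ne0$, this places $\vartheta\cdot w/|w|$ within $C(\rho+\eta^2)/|w|$ of $-|w|/2\in[-\frac12,0]$. The set of such $p$ therefore has $m_a$-measure at most
$$C\frac{\rho+\eta^2}{\rho+\eta^2+|w|},$$
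and this bound is trivial for $w=0$. Multiply it by the bound (3.3) for $m_b$. Since $\Delta(a,b)\le|w|+\eta^2$ and $\rho^n\le\rho^2$, we obtain (3.4).

*Conclusion.* The right side of (3.4) is at most $C\rho^{1+s}\Delta(a,b)^{-s}$. Summing over dyadic $\rho$ gives
$$\iint\Delta(p,q)^{-s-3/4}\,dm_a(p)\,dm_b(q)\le C\Delta(a,b)^{-s}.$$

Take probability measures $\lambda_k$ on $\Sigma_k\cap U$ with $I_k^s(\lambda_k)$ bounded, and put $\mu_k=\int m_a\,d\lambda_k(a,L)$. The masses of $\mu_k$ are bounded above and below, and $I_k^{s+3/4}(\mu_k)$ is bounded.

Each $\mu_k$ is concentrated on $D^{-1}\Gamma_k\cap\bar B(y,6\tau)\subset D^{-1}Q_k$. Lift it to $\Sigma_k$ using the Borel choice of normals, and apply $(*)$. ∎

### 3.3. Compatibility of signs

Let $\ell\ge2$, and let $\varsigma$ be surface measure on $\mathbb S^{\ell-1}$. For $\chi\in C_c(\mathbb R^\ell)$ and $0<|a-b|<2$, put $\rho=\sqrt{1-|a-b|^2/4}$ and
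$$K^\chi(a,b)=\frac{\rho^{\ell-3}}{|a-b|}\int_{\mathbb S^{\ell-1}\cap(a-b)^\perp}\chi\Big(\frac{a+b}2+\rho\omega\Big)\,d\mathcal H^{\ell-2}(\omega).$$

**Lemma 6.** *Let $\mu,\lambda$ be finite positive measures on $\mathbb R^\ell$. Suppose that $\mu+\lambda$ has support of diameter less than $2$, and finite energy for the kernel $|a-b|^{-1}$. Then $\mu*\varsigma$ and $\lambda*\varsigma$ belong to $L^2$, and*
$$\int\chi\,(\mu*\varsigma)(\lambda*\varsigma)\,dz=\iint K^\chi\,d\mu\,d\lambda .$$

*Proof.* Write a pair of unit vectors as $(\omega_1,\omega_2)=(\rho\omega-v/2,\ \rho\omega+v/2)$, where $\omega\perp v$ is a unit vector and $\rho=\sqrt{1-|v|^2/4}$. Then
$$d\varsigma(\omega_1)\,d\varsigma(\omega_2)=\rho^{\ell-3}|v|^{-1}\,d\mathcal H^{\ell-2}(\omega)\,dv .$$
Indeed, both sides are invariant under the orthogonal group, which acts transitively on pairs with a given $r=|v|$. Both sides also give $r$ the distribution $|\mathbb S^{\ell-1}||\mathbb S^{\ell-2}|\,r^{\ell-2}\rho^{\ell-3}dr$. The substitution $a=z-\omega_1$, $b=z-\omega_2$ now proves the formula for continuous densities.

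In general, convolve $\mu$ and $\lambda$ with a radial mollifier $\phi_t$. Since $\ell\ge2$, we have $|\cdot|^{-1}*\phi_t*\phi_t\le C|\cdot|^{-1}$. The right sides therefore converge by dominated convergence. Taking both measures equal, and $\chi=1$ on a large ball, shows that $\mu*\varsigma*\phi_t$ and $\lambda*\varsigma*\phi_t$ are bounded in $L^2$. Hence $\mu*\varsigma,\lambda*\varsigma\in L^2$, and the left sides converge too. ∎

**Lemma 7.** *Let $(x,N),(y,\tilde N)\in T_{3/2}$ with $0<|\Pi(x-y)|<2$. There is no $z$ satisfying*
$$|\Pi(z-x)|=|\Pi(z-y)|=1,\qquad N\cdot(z-x)>0>\tilde N\cdot(z-y).$$

*Proof.* Suppose $z_0$ is such a point. Choose a continuous $\chi\ge0$ with $\chi(z_0)>0$, supported in a closed ball on which both strict inequalities hold.

For $v=D_k(a-b)$ and $\rho=\sqrt{1-|v|^2/4}$, put
$$K_k(a,b)=\frac{\rho^{n-2}}{\eta_k|v|}\int_{\mathbb S^n\cap v^\perp}\chi\Big(\frac{a+b}2+\rho D_k^{-1}\omega\Big)\,d\mathcal H^{n-1}(\omega).$$
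In Case I put $K_\infty=K^\chi=K_k$. In Case II put $K_\infty(a,b)=K^{\bar\chi}(a',b')$, where $\bar\chi(z')=\int\chi(z',t)\,dt$ and $\ell=n$. In both cases $K_\infty$ is continuous and positive at $(x,y)$.

Choose small closed balls $X_1,X_2$ about $x,y$, and put $X=X_1\cup X_2$. We arrange that $\Pi X_1\cap\Pi X_2=\varnothing$, that $\operatorname{diam}\Pi X<2$, and that $K_\infty>0$ on $X_1\times X_2$.

*Step 1: the kernels.* We claim that on $X\times X$, for large $k$,
$$K_k\le C/\Delta_k,\qquad K_k\to K_\infty\ \text{ locally uniformly on }\{\Pi a\ne\Pi b\}.\tag{3.5}$$
Only Case II needs proof. The number $\rho$ is bounded below, so the integrand vanishes unless $|\omega_d|\le C\eta_k$. The projection of $e_d$ onto $v^\perp$ has length $|v'|/|v|$. The relevant $\omega$ thus form a band of measure at most $C\min(1,\eta_k|v|/|v'|)$. Hence
$$K_k\le\frac C{\max(\eta_k|v|,|v'|)}\le\frac{2C}{|D_kv|}=\frac{2C}{\Delta_k(a,b)}.$$

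For $a'\ne b'$, let $\zeta$ be the normalized projection of $e_d$ onto $v^\perp$. Then $\zeta\to e_d$ locally uniformly. Parametrize
$$\omega=\sqrt{1-\eta_k^2t^2}\,\theta+\eta_kt\zeta,$$
where $\theta$ is a horizontal unit vector orthogonal to $a'-b'$. We have
$$d\mathcal H^{n-1}(\omega)=\eta_k(1-\eta_k^2t^2)^{\frac{n-3}2}\,d\theta\,dt,\qquad D_k^{-1}\omega\to\theta+te_d .$$
Only bounded $t$ contribute. Therefore, with $\rho$ now denoting its limit,
$$K_k(a,b)\to\frac{\rho^{n-2}}{|a'-b'|}\iint\chi\Big(\frac{a+b}2+\rho\theta+\rho te_d\Big)\,dt\,d\theta=K_\infty(a,b).$$
This proves (3.5).

*Step 2: two almost disjoint densities.* Take probability measures on $\Sigma_k$ with bounded $I_k^{3/2}$, concentrated in sufficiently small fixed neighborhoods of $(x,N)$ and $(y,\tilde N)$ respectively. Let $\mu_k,\lambda_k$ be their first marginals, supported in $X_1,X_2$. Along a subsequence, they converge weakly to probability measures $\mu_\infty,\lambda_\infty$.

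Since $\Delta_k(a,b)\to|\Pi(a-b)|$ uniformly on $X\times X$, both limits have finite energy for the kernel $|\Pi(a-b)|^{-3/2}$.

For large $k$ and for $k=\infty$, put $F_k=\mu_k*\sigma_k$ and $G_k=\lambda_k*\sigma_k$. Apply Lemma 6 to the images of the measures under $D_k$, or under $\Pi$ when $k=\infty$. It shows that $F_k,G_k\in L^2_{\rm loc}$ and
$$\int\chi F_k^2=\iint K_k\,d\mu_k\,d\mu_k,\qquad \int\chi F_kG_k=\iint K_k\,d\mu_k\,d\lambda_k,\tag{3.6}$$
with the analogous formula for $G_k^2$. In particular,
$$\int\chi F_\infty G_\infty>0.\tag{3.7}$$

By (3.1) and the choice of neighborhoods, the integral of $\chi F_k$ over $\{u_k\circ D_k\ne1\}$ tends to zero. So does the integral of $\chi G_k$ over $\{u_k\circ D_k\ne-1\}$. These two sets cover $\mathbb R^d$, so
$$\int\chi\min(F_k,G_k)\to0.\tag{3.8}$$

*Step 3: strong convergence.* By (3.5), the region $\{|\Pi(a-b)|\le\gamma\}$ contributes at most
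$$C(\gamma+o(1))^{1/2}I_k^{3/2}(\mu_k)$$
to $\iint K_k\,d\mu_k\,d\mu_k$. For $k=\infty$ it contributes at most $C\gamma^{1/2}$. Away from this region the kernels converge uniformly. Inserting a continuous cutoff and letting $\gamma\to0$, we deduce from (3.6) that
$$\int\chi F_k^2\to\int\chi F_\infty^2 .$$

Also $F_k\to F_\infty$ vaguely as measures, and hence weakly in $L^2(\chi\,dz)$. Since the norms converge, the convergence is strong. The same argument applies to $G_k$. Now (3.8) gives $\chi\min(F_\infty,G_\infty)=0$ almost everywhere, contradicting (3.7). ∎

### 3.4. Rigidity of the limit

If $(x,N)\in T_s$ and $P=x+N^\perp$, call $(x,P)$ an *$s$-flag*. Call it *thick* if $s=\frac32$.

For every flag, $x\in\overline W$ and $|\Pi\cdot|$ is a Euclidean norm on $N^\perp$. In Case II this is because $|N_d|\ge\frac12$. We use this norm for all geometry within $P$. Then $P\cap W$ is all of $P$ in Case I, and an open ball of radius $2$ in Case II. Let
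$$E(x,P)=\{z\in P:|\Pi(z-x)|=1\}.$$
This sphere meets $W$. Since $n\ge2$, every nonempty relatively open subset of an $(n-1)$-sphere in $P$ affinely spans $P$.

We use two properties of flags.

**(P1)** If $(x,P)$ is an $s$-flag and $y\in E(x,P)\cap W$, then $y$ is the base point of a $\min(s+\frac34,\frac32)$-flag.

**(P2)** Let $(x,P)$ and $(y,\tilde P)$ be thick. If $E(x,P)$ meets $\{|\Pi(\cdot-y)|=1\}$ transversally at $z$, then $z\in\tilde P$.

Property (P1) is Lemma 5, together with $T_{3/2}\subset T_{3/4}$.

In (P2), transversality means that $N$, $\Pi(z-x)$ and $\Pi(z-y)$ are linearly independent. It implies $0<|\Pi(x-y)|<2$. It also implies that $N\cdot(\zeta-x)$ takes both signs at points $\zeta$ arbitrarily close to $z$ with $|\Pi(\zeta-x)|=|\Pi(\zeta-y)|=1$. If $z\notin\tilde P$, this contradicts Lemma 7, possibly with the two flags exchanged.

**Claim 1.** *If $(x,P)$ is thick, then $(y,P)$ is thick for every $y\in P\cap W$.*

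First let $y\in E(x,P)\cap W$. By (P1) there is a thick flag $(y,\tilde P)$. The unit spheres of $P$ centered at $x$ and $y$ meet transversally in an $(n-2)$-sphere, which lies in $\tilde P$ by (P2). This sphere and the point $y$ together span $P$. Hence $\tilde P=P$.

Since $n\ge2$, every point of $P\cap W$ can be reached from $x$ by finitely many unit steps whose endpoints lie in $P\cap W$. The claim follows.

Say that $w$ is *near* $P$ if $|\Pi(w-p)|<1$ for some $p\in P$. This is an open condition, and in Case II it always holds.

**Claim 2.** *Let $P$ be the plane of a thick flag, and let $(w,\tilde P)$ be an $s$-flag.*

(i) *If $w$ is near $P$, then $\tilde P=P$.*

(ii) *If $s<\frac32$ and some point of $E(w,\tilde P)\cap W$ is near $P$, then $\tilde P=P$.*

We use downward induction on $s$. Let $s=\frac32$, and let $w$ be near $P$. Then
$$Y=\{z\in P:|\Pi(z-w)|=1\}$$
is a sphere of positive radius in $P$, and it meets $W$. Given $z\in Y\cap W$, the points $x\in P\cap W$ at unit distance from $z$ form a nonempty open subset of a sphere. We can therefore choose one for which $z-x$ is not normal to $Y$ at $z$. By Claim 1 and (P2), $z\in\tilde P$. Since $Y\cap W$ spans $P$, this proves (i).

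Now let $s<\frac32$, and assume (i) for $s+\frac34$. The points of $E(w,\tilde P)\cap W$ that are near $P$ form a relatively open set. By (P1) and the induction hypothesis, they all lie in $P$. If this set is nonempty, it spans $\tilde P$, which proves (ii).

To deduce (i) for $s$, we check that this set is nonempty when $w$ is near $P$. In Case II this is clear. In Case I, since $d\ge3$, there is a unit vector $\xi$ parallel to both $P$ and $\tilde P$, and $w+\xi$ belongs to the set. This proves Claim 2.

**End of the proof of Theorem 3.** Let $P_0=\{z_d=0\}$. Since $(0,e_d)\in\Sigma_k$, the pair $(0,P_0)$ is a $0$-flag. Applying (P1) twice, we find a $\frac34$-flag $(y,P_1)$ with $y\in E(0,P_0)\cap W$, and a thick flag $(z,P)$ with $z\in E(y,P_1)\cap W$.

Claim 2(ii) gives first $P_1=P$ and then $P_0=P$. By Claim 2(i), every $(x,N)\in T_0$ with $x$ near $P_0$ satisfies $x_d=0$ and $N'=0$.

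Choose good pairs $(y_k,\nu_k)$ with $y_k\in Q$ and $|y_{k,d}|+|\nu_k'|\ge h_k/2$. The corresponding points $(a_k,L_k)\in\Sigma_k$ form a bounded sequence, and every limit point of $a_k$ is near $P_0$. Hence $a_{k,d}\to0$ and $L_k'\to0$. Since $|D_k\nu_k|\le2\eta_k$,
$$\frac{h_k}2\le|y_{k,d}|+|\nu_k'|\le\eta_k\big(|a_{k,d}|+2|L_k'|\big)=o(\eta_k).$$
This is the required contradiction. ∎

## 4. From flatness to regularity

**Lemma 8.** *Let $0\in\Gamma$, let $\kappa$ be nondecreasing, and put $\kappa^*(r)=\sum_{j\ge0}\kappa(2^{-j}r)$. Suppose that*
$$\beta(y,r)\le\kappa(r)\quad\text{for }y\in\Gamma\cap B(0,R),\ 0<r\le R,$$
*and that $\kappa^*(R)\le c_1$, a small absolute constant. After a rotation, $\Gamma\cap\mathcal C(R/10)$ is the graph of a $C^1$ function $f$ on $\{|z'|<R/10\}$ with*
$$|\nabla f|\le1,\qquad|\nabla f(p)-\nabla f(q)|\le C\kappa^*(3|p-q|).$$
*In this cylinder, $u=1$ above the graph and $u=-1$ below it.*

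*Proof.* Let $\nu(y,r)$ be an optimal direction for $\beta(y,r)$. Suppose that $y,\tilde y\in\Gamma\cap B(0,R)$, that $B(y,r)\subset B(\tilde y,\tilde r)$, and that $\tilde r\le\min(2r,R)$. Write $\nu,\tilde\nu$ for the two directions and $\gamma=|\nu-\tilde\nu|$. Then
$$\gamma\le16\kappa(\tilde r).\tag{4.1}$$
Otherwise the point $z=y+r(\nu-\tilde\nu)/(2\gamma)$ would satisfy
$$\nu\cdot(z-y)=\frac{r\gamma}4>r\kappa(r),\qquad \tilde\nu\cdot(z-\tilde y)\le\tilde r\kappa(\tilde r)-\frac{r\gamma}4<-\tilde r\kappa(\tilde r),$$
and so it would lie in both $\Omega^+$ and $\Omega^-$.

By (4.1), the limit $\nu(y)=\lim_{r\to0}\nu(y,r)$ exists, and $|\nu(y)-\nu(y,r)|\le16\kappa^*(r)$. Take distinct $y,z\in\Gamma\cap\mathcal C(R/10)$ and put $\rho=|y-z|$. Applying (4.1) to $B(z,\rho)\subset B(y,2\rho)$, and using the definition of $\beta(y,2\rho)$, we get
$$|\nu(y)-\nu(z)|+\frac{|\nu(y)\cdot(z-y)|}{\rho}\le C\kappa^*(2\rho).\tag{4.2}$$

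Rotate so that $\nu(0)=e_d$. Then $\nu(0,R)$ and all these vectors $\nu(y)$ lie within $Cc_1$ of $e_d$. For small $c_1$, it follows that $u=\pm1$ on $\mathcal C(R/10)\cap\{\pm z_d>R/20\}$. So every vertical segment crossing the cylinder meets $\Gamma$.

By (4.2), $|z_d-y_d|\le Cc_1|z-y|$. Thus $\Gamma\cap\mathcal C(R/10)$ is the graph of a $1$-Lipschitz function $f$. Again by (4.2), $f$ is differentiable with $\nabla f(y')=-\nu(y)'/\nu(y)_d$, and $\nabla f$ has the stated modulus of continuity. Finally, $u$ is constant on each of the two connected sides of the graph. ∎

**Proof of Theorem 1.** We first show that
$$\beta(y,r)\le CMr^\alpha\quad\text{for }y\in\Gamma\cap B(x,R/2),\ 0<r\le R/(8A).$$
Under (a), this is Theorem 2. Under (b), choose $r_j=2^{-j}R\in[2r,4r)$. Then $\beta(y,r)\le2\beta(y,r_j/2)$, and Theorem 3 applies.

Now use Lemma 8 with $\kappa(r)=CMr^\alpha$ on the ball $B(x,10r_0)$. Here $\kappa^*(r)=CMr^\alpha/(1-2^{-\alpha})$, so its hypotheses hold when $c(n,\alpha)$ is small. This proves the local statement, and hence the sufficiency of the decay condition for bounded open sets.

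Conversely, if $\Omega$ is a bounded $C^{1,\alpha}$ open set, Taylor's formula gives $\beta(y,r)\le Cr^\alpha$ on $\partial\Omega$. Then (1.1) gives $\varepsilon(y,r)\le Cr^\alpha$. ∎

**Proof of Corollary 4.** Part 1 follows from Theorem 2 and (1.1).

For part 2, Theorem 2 gives $\beta(y,r)\le C\kappa(Ar)$. Apply Lemma 8 on small balls, noting that
$$\sum_{j\ge0}\kappa(2^{-j}Ar)\le C\int_0^{2Ar}\kappa(t)\,\frac{dt}t .$$

In part 3, the resulting modulus of continuity of $\nabla f$ is $o(r)$, so $\nabla f$ is constant. ∎

## References

[Ca] E. Casey, *Quantitative control on the Carleson ε-function determines regularity*, arXiv:2410.18422.

[CET] E. Casey, M. Engelstein, T. Toro, *Characterizing higher-dimensional Hölder domains via spherical geometric functions*, arXiv:2610.13866.

[CTV] E. Casey, X. Tolsa, M. Villa, *Quantitative Carleson's conjecture for Ahlfors regular domains*, arXiv:2505.10666.

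[DKT] G. David, C. Kenig, T. Toro, *Asymptotically optimally doubling measures and Reifenberg flat sets with vanishing constant*, Comm. Pure Appl. Math. 54 (2001), 385–449.

[FTV1] I. Fleschler, X. Tolsa, M. Villa, *Faber–Krahn inequalities, the Alt–Caffarelli–Friedman formula, and Carleson's ε² conjecture in higher dimensions*, arXiv:2306.06187.

[FTV2] I. Fleschler, X. Tolsa, M. Villa, *Carleson's ε² conjecture in higher dimensions*, arXiv:2310.12316.

[JTV] B. Jaye, X. Tolsa, M. Villa, *A proof of Carleson's ε²-conjecture*, Ann. of Math. 194 (2021), 97–161.

[Mi] T. Mitsis, *On a problem related to sphere and circle packing*, J. London Math. Soc. 60 (1999).

[Ob] D. Oberlin, *Packing spheres and fractal Strichartz estimates in $\mathbb R^d$ for $d\ge3$*, Proc. Amer. Math. Soc. 134 (2006).

[TW] X. Tolsa, T. Wang, *Characterization of $C^{1,\alpha}$-domains in terms of Carleson-type ε-coefficients*, arXiv:2610.20207.
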